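\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pio}{\pi_0^{\mathbb A^1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\sn}{sn}
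\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title[Affine quadrics and homogeneous spaces]{$\mathbb A^1$-connected components of affine quadrics and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine quadric of dimension at least $2$ over an arbitrary field, with smooth quadric at infinity. We show that $\pio(X)$ is isomorphic, as a sheaf, to the second iterate $\cS^2(X)$ of the functor of naive $\A^1$-connected components. We compute all of its stalks in terms of $K_1$-zero-cycles on two projective quadrics. Balwe and Gupta had proved the comparison for sections over fields of characteristic $0$, and had computed these sections in the isotropic case. In characteristic $0$ we extend the comparison to all homogeneous spaces of connected algebraic groups. We also construct a smooth affine hypersurface for which the iterations of $\cS$ never stabilize, which answers a question of Balwe and Gupta.
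\end{abstract}
\maketitle

\section{Introduction}

A variety $X$ over a field $k$ defines an object of the $\A^1$-homotopy category $\mathcal H(k)$ of Morel and Voevodsky \cite{MV}. The first invariant of this object is the Nisnevich sheaf $\pio(X)$ of $\A^1$-connected components. Its definition involves a localization and offers no direct way of calculating it.

A geometric approximation is the sheaf $\cS(X)$ of Asok and Morel \cite{AM}, in which sections are identified when they are joined by chains of affine lines. The colimit $\cL(X)=\varinjlim_n\cS^n(X)$ is the universal $\A^1$-invariant quotient of $X$, and there are epimorphisms
\[
\cS(X)\to\pio(X)\to\cL(X).
\]
The second is an isomorphism exactly when $\pio(X)$ is $\A^1$-invariant \cite{BHS}. This invariance was conjectured by Morel for all spaces, and Ayoub showed that it can fail \cite{Ay}. On field-valued sections, however, $\pio(X)$ and $\cL(X)$ always agree \cite[Theorem 1.1]{BRS}. The number of iterations needed to reach them is not bounded independently of $X$ \cite{Gu}. Balwe and Gupta \cite{BG} ask whether each variety $X$ admits an integer $n_X$ such that
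\begin{equation}\label{question}
\pio(X)(F)=\cS^{n_X}(X)(F)\quad\text{for all fields }F/k.
\end{equation}

Their main theorem \cite[Theorem 1.1]{BG} treats the quadric $Q^\psi=\{\psi=1\}$, where $\psi$ is a regular form in at least three variables and $\cha k=0$. It shows that \eqref{question} holds with $n_X=2$. If $\psi=\langle1\rangle\perp-\phi$ is isotropic, it shows that one iteration suffices and gives $F^*/\langle D(\phi_F)\rangle$, where $D(\phi_F)$ is the set of non-zero values of $\phi_F$.

We strengthen this theorem in three ways: we compare the sheaves themselves, we allow any base field, and we give a formula that includes the anisotropic case. Call a quadric hypersurface $X\subset\A^n_k$ \emph{non-degenerate} if both $X$ and its quadric at infinity are smooth. For an arbitrary extension $F/k$ we write $\pio(X)(F)$ for $\pio(X_F)(F)$. The groups $A_0(-,K_1)$ are recalled in Subsection \ref{forms}.

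\begin{theorem}\label{main}
Let $k$ be any field and let $X\subset\A^n_k$, $n\geq3$, be a non-degenerate quadric. Let $q$ be the quadratic part of its equation and $D=\{q=0\}\subset\mathbb P^{n-1}_k$.
\begin{enumerate}
\item The maps $\cS^2(X)\to\cL(X)\leftarrow\pio(X)$ are isomorphisms of sheaves.
\item The map $\cS(X)\to\pio(X)$ is an isomorphism if and only if $q$ is isotropic over $k(X)$.
\item If $A$ is the henselization of a local ring of a smooth $k$-scheme, with residue field $\kappa$, then reduction induces a bijection $\pio(X)(A)\to\pio(X)(\kappa)$.
\item Let $F/k$ be a field extension and $e\in X(F)$. Let $D'\subset D_F$ be the hyperplane section defined by the tangent space $T_eX$. Then
\[
\pio(X)(F)\cong\coker\bigl(A_0(D',K_1)\to A_0(D_F,K_1)\bigr).
\]
\end{enumerate}
\end{theorem}

The group in (4) surjects onto a quotient of spinor norm groups (Corollary \ref{sequence}), which recovers the formula of \cite{BG} when $q$ is isotropic. For anisotropic $q$ the surjection can have a non-zero kernel, for example $SK_1$ of a biquaternion algebra.

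The proof views $X$ as a homogeneous space of $\Spin(q)$. In characteristic $0$ it applies to every homogeneous space, with any stabilizer and with or without a rational point. We write $RG(F)$ for the group of $R$-trivial $F$-points of an algebraic group $G$.

\begin{theorem}\label{homogeneous}
Let $\cha k=0$ and let $X$ be a homogeneous space of a connected algebraic group $\mathbf G$. Let $\mathbf G_{\rm aff}$ be the largest connected affine subgroup of $\mathbf G$, let $U$ be its unipotent radical, and let $M$ be the simply connected cover of the derived group of a Levi subgroup of $\mathbf G_{\rm aff}$. Put $G=U\rtimes M$. Then the maps $\cS^2(X)\to\cL(X)\leftarrow\pio(X)$ are isomorphisms of sheaves, and
\[
\pio(X)(F)=RG(F)\backslash X(F)\quad\text{for every field }F/k.
\]
\end{theorem}

In particular, Morel's conjecture holds for all these spaces. For general varieties, the answer to the question \eqref{question} is negative.

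\begin{theorem}\label{counterexample}
Over every field $k$ there is a smooth affine hypersurface $X$, isomorphic to an open subset of an affine space, such that $\cS^n(X)(F)\to\cS^{n+1}(X)(F)$ fails to be injective for every $n\geq0$ and every infinite field $F/k$.
\end{theorem}

Our starting point is the identification of $\pio(G)(F)$ with $G(F)/R$ for simply connected groups, due to Balwe and Sawant \cite{BS} and to Balwe, Hogadi and Sawant \cite{BHS2}. We pass from groups to homogeneous spaces through the theorem of Raghunathan and Ramanathan, which Elmanto, Kulkarni and Wendt \cite{EKW} used in a similar way for classifying spaces. Choudhury \cite{Ch} proved that $\pio(X)$ is $\A^1$-invariant when $X$ is pointed and a group acts transitively on its henselian points. His result covers quadrics with a rational point, but it does not bound the number of iterations. Theorem \ref{main}(4) rests on work of Rost \cite{Ro} and of Chernousov and Merkurjev \cite{CM}. The examples in \cite{BRS,Gu} nest finitely many ghost homotopies, and Theorem \ref{counterexample} places nestings of every length in a single variety.

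\section{Preliminaries}

\subsection{Preliminaries on $\A^1$-connected components}

For a Nisnevich sheaf $\cF$, the sheaf $\cS(\cF)$ is associated with the presheaf $T\mapsto\cF(T)/\!\sim$, where $\sim$ is generated by $h(0)\sim h(1)$ for $h\in\cF(\A^1_T)$. Residue fields of smooth schemes may be inseparable over $k$, so we apply this definition to sheaves on all quasi-compact, quasi-separated $k$-schemes. Statements involving $\pio$ refer to their restrictions to $Sm/k$.

Let $X$ be of finite type over $k$, and write $[x]_n$ for the image in $\cS^n(X)$ of a section $x$ of $X$. We use the following formal properties.
\begin{itemize}
\item[(S1)] The construction of $\cS^n(X)(T)$ involves only smooth $T$-schemes. Hence it depends only on the $T$-scheme $X_T$, and it is the usual one for $T\in Sm/k$.
\item[(S2)] The sheaf $\cS^n(X)$ is \emph{finitary}, that is, it commutes with filtered colimits of rings. The map $X(A)\to\cS^n(X)(A)$ is onto for henselian local $A$.
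\item[(S3)] The functors $\cS$ and $\pio$ preserve finite products. Thus an action of $G$ on $X$ induces actions of $\cS^n(G)$ on $\cS^n(X)$ and of $\pio(G)$ on $\pio(X)$.
\end{itemize}

\begin{notation}
For a field $F$ and a closed point $P\in\A^1_F=\Spec F[t]$, let $\cO_P$ be the henselized local ring at $P$ and $K_P$ its fraction field. A bar denotes reduction modulo the maximal ideal of a local ring.
\end{notation}

The next definition and lemma are a local form of the description of ghost homotopies in \cite{BHS} and \cite[Lemma 2.1]{BRS}.

\begin{definition}
Let $X\to\cF$ be an epimorphism onto a finitary sheaf. A \emph{ghost curve} for $\cF$ over $F$ consists of $f\in X(F(t))$ and of $f_P\in X(\cO_P)$ for each closed point $P\in\A^1_F$. We require that $f_P=f$ for almost all $P$, and that $f_P$ and $f$ have the same image in $\cF(K_P)$ for all $P$.
\end{definition}

\begin{lemma}\label{ghost}
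For every $h\in\cF(\A^1_F)$ there is a ghost curve such that $f_P$ lifts $h|_{\cO_P}$ for all $P$. In particular, $\bar f_0$ and $\bar f_1$ lift $h(0)$ and $h(1)$. Every ghost curve arises from a section $h$ in this way.
\end{lemma}

\begin{proof}
Lift the generic germ of $h$ to $f\in X(F(t))$. As $\cF$ is finitary, $f$ is regular and lifts $h$ on a dense open set $\Omega$. Take $f_P=f$ for $P\in\Omega$, and any lift of $h|_{\cO_P}$ otherwise.

Conversely, given a ghost curve, let $\Omega$ be a dense open set on which $f_P=f$. For $P\notin\Omega$, consider the affine \'etale maps $V\to\Omega\cup\{P\}$ that are isomorphisms over $P$. Then $\cO_P=\varinjlim\cO(V)$ and $K_P=\varinjlim\cO(V\setminus P)$. So $f_P$ is defined on one such $V_P$ and agrees with $f$ in $\cF(V_P\setminus P)$. These sections glue along the elementary Nisnevich cover $(\Omega,\coprod V_P)$.
\end{proof}

\subsection{Preliminaries on algebraic groups}

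For a connected linear group $G$, the normal subgroup $RG(F)\subset G(F)$ consists of the values $f(1)$, where $f\in G(F(t))$ is regular at $0$ and $1$ and $f(0)=1$. The quotient is denoted by $G(F)/R$. A semisimple group is \emph{strictly isotropic} if each of its almost simple factors contains $\Gm$.

\begin{theorem}\label{groups}
Let $G$ be a semisimple, simply connected group over any field $F$.
\begin{enumerate}
\item \textup{\cite[Theorem 4.18]{Ch}} The sheaf $\pio(G)$ is $\A^1$-invariant, so it equals $\cL(G)$.
\item \textup{\cite[Theorem 1.3 and Proposition 3.6]{BHS2}} We have $\pio(G)(F)=G(F)/R$, and $G(F)/R\to G(F(t))/R$ is bijective.
\item \textup{\cite[Th\'eor\`eme 7.2]{Gi}} If $G$ is strictly isotropic, then $RG(F)$ is generated by the $F$-points of the unipotent radicals of parabolic $F$-subgroups.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{Gi} for absolutely almost simple groups; the general case follows by taking products and Weil restrictions.

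We also need the theorem of Raghunathan and Ramanathan \cite[Theorem 1.1]{RR}: a torsor on $\A^1_F$ under a connected reductive $F$-group is pulled back from $F$ if it becomes trivial on $\A^1_{F^{\rm sep}}$. We use it in the following standard form.

\begin{lemma}\label{torsors}
Let $H$ be a smooth affine $F$-group and let $\cE$ be an $H$-torsor on $\A^1_F$ whose fibre at $0$ has an $F$-point. Then $\cE$ is trivial in each of the following cases:
\begin{enumerate}
\item $H$ is connected reductive and $\cE$ is trivial over $F^{\rm sep}(t)$;
\item $\cha F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $F^{\rm sep}$ the group $H$ has a split Borel subgroup $B$. By properness, the generic section of $\cE/B$ extends to $\A^1_{F^{\rm sep}}$, so $\cE$ reduces to $B$ there. All torsors under $\Gm$ and $\mathbb G_a$ on the affine line are trivial, and hence so is $\cE_{F^{\rm sep}}$. Therefore $\cE$ is pulled back from $F$, and it is trivial because its fibre at $0$ is.

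(2) The finite \'etale cover $\cE/H^\circ$ of $\A^1_F$ is pulled back from $F$. It thus has a section through the image of the given point, and we may assume that $H$ is connected. By Steinberg's theorem \cite[Theorem 1.9]{St}, part (1) applies to the torsor $\cE/R_u(H)$. Hence $\cE$ reduces to $R_u(H)$, which is an iterated extension of copies of $\mathbb G_a$.
\end{proof}

\subsection{Preliminaries on quadratic forms}\label{forms}

A quadratic form $q$ on a space $V$ of dimension $n\geq2$ is \emph{non-degenerate} if its projective quadric $D$ is smooth. Let $b$ be its polar form. For $q(v)\neq0$, let $\tau_v(x)=x-b(x,v)q(v)^{-1}v$. The following facts are classical and hold in all characteristics; see \cite{CM} and \cite[Appendix C]{Co}.
\begin{itemize}
\item[(Q1)] The even Clifford group $\Gamma_q$ is connected reductive of dimension $1+\binom n2$, and is rational as a variety. The product $uv$ of two anisotropic vectors lies in $\Gamma_q$ and acts on $V$ as $\tau_u\tau_v$. Such products generate $\Gamma_q(\bar k)$. A non-degenerate subform $q'$ gives a closed subgroup $\Gamma_{q'}\subset\Gamma_q$.
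\item[(Q2)] The spinor norm $\sn:\Gamma_q\to\Gm$ sends $uv$ to $q(u)q(v)$. Its kernel $\Spin(q)$ is a torus for $n=2$, and is semisimple and simply connected for $n\geq3$. The group $\Sn(q_F):=\sn(\Gamma_q(F))$ is generated by the products of two non-zero values of $q_F$.
\item[(Q3)] If $q_F$ is isotropic, then $\Sn(q_F)=F^*$. If also $n\geq3$, then $\Spin(q_F)$ is strictly isotropic and $\Spin(q)(F)/R=1$.
\end{itemize}

For a projective $F$-scheme $Y$, let $Y_{(i)}$ be its set of points of dimension $i$. Put
\[
A_0(Y,K_1)=\coker\Bigl(\bigoplus_{y\in Y_{(1)}}K_2(F(y))\to\bigoplus_{y\in Y_{(0)}}F(y)^*\Bigr),
\]
where the map is given by tame symbols. Field norms induce $N:A_0(Y,K_1)\to F^*$. The following is the main theorem of \cite{CM}; the homomorphism in it was introduced by Rost \cite{Ro}.

\begin{theorem}[Chernousov--Merkurjev]\label{CM}
Let $q$ be non-degenerate of dimension $n\geq3$ over any field $k$. There are surjective homomorphisms $\alpha_q:\Gamma_q(F)\to A_0(D_F,K_1)$, natural in the extension $F/k$, with kernel $R\Spin(q)(F)$ and with $N\circ\alpha_q=\sn$.
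\end{theorem}

For $n=2$ we have $D\cong\Spec C_0(q)$, where $C_0(q)$ is the even Clifford algebra. In this case we let $\alpha_q$ be the identification $\Gamma_q(F)=C_0(q_F)^*=A_0(D_F,K_1)$. Again $N\circ\alpha_q=\sn$.

\section{$\A^1$-connected components of homogeneous spaces}

\begin{notation}
In this section $k$ is arbitrary and $G=U\rtimes M$, where $U$ is split unipotent and $M$ is semisimple and simply connected. For $m\geq1$, let $\cN_m$ be the kernel of $G\to\cS^m(G)$. It is a finitary sheaf of normal subgroups.
\end{notation}

The argument has two steps:
\begin{itemize}
\item[(i)] we show that membership in $\cN_2$ can be tested on residue fields;
\item[(ii)] we lift ghost curves from a homogeneous space $X$ to $G$, and deduce that $\cN_2\backslash X$ is $\A^1$-invariant.
\end{itemize}

\subsection{The sheaves $\cN_m$}

As a variety, $G$ is the product of $M$ and an affine space. So $\cN_m$ and $RG(F)$ are the preimages of the corresponding subgroups for $M$, and in the two proofs below we may assume that $G=M$. The first result is essentially contained in \cite{BS} and \cite[proof of Theorem 3.2]{BHS2}.

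\begin{lemma}\label{fields}
For every field $F/k$ we have $\cN_m(F)=RG(F)$ for all $m\geq2$. The same holds for $m=1$ if $M_F$ is strictly isotropic.
\end{lemma}

\begin{proof}
Theorem \ref{groups}(1),(2) gives $\cN_m(F)\subset RG(F)$ for all $m$. Unipotent radicals of parabolic subgroups are affine spaces, so Theorem \ref{groups}(3) settles the strictly isotropic case.

Next we show that $G(K)=\cN_1(K)G(\cO)$ for $\cO=\cO_P$ and $K=K_P$. Let $\Pi=U_0\rtimes M_0$ be a minimal parabolic subgroup of $G_\cO$, and let $S$ be the maximal split central torus of $M_0$. The scheme $G/\Pi$ is proper and $G(\cO)\to(G/\Pi)(\cO)$ is onto, so $G(K)=\Pi(K)G(\cO)$. As $M_0/S$ is anisotropic, the Bruhat--Tits--Rousseau theorem gives $M_0(K)=S(K)M_0(\cO)$; see \cite[Proposition A.4]{CT}. Hence
\[
G(K)=U_0(K)S(K)G(\cO).
\]
Clearly $U_0(K)\subset\cN_1(K)$. The split torus $S_K$ lies in the product of the isotropic almost simple factors of $G_K$, and its $K$-points are $R$-trivial there. So $S(K)\subset\cN_1(K)$ by the strictly isotropic case.

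Now let $f\in G(F(t))$ be regular at $0$ and $1$. At each pole $P$, choose $f_P\in G(\cO_P)$ with $f\in\cN_1(K_P)f_P$, and put $f_P=f$ elsewhere. This is a ghost curve for $\cS(G)$, so $[f(0)]_2=[f(1)]_2$ by Lemma \ref{ghost}.
\end{proof}

The next result should be compared with the henselian invariance of $R$-equivalence proved by Gille and Stavrova \cite{GS}. The commutator map in its proof is borrowed from the classical proof that non-central normal subgroups of simple groups over local fields are open \cite[Chapter 3]{PR}.

\begin{proposition}\label{hensel}
Let $A$ be a henselian local $k$-algebra with residue field $\kappa$. Let $m=2$, or let $m=1$ and assume that $M_\kappa$ is strictly isotropic. Then
\[
\cN_m(A)=\{g\in G(A)\mid\bar g\in RG(\kappa)\}.
\]
\end{proposition}

\begin{proof}
One inclusion follows from Lemma \ref{fields}. For the other, let $\bar g\in RG(\kappa)$.

Choose a subfield $k_0\subset\kappa$, finitely generated over the prime field, and a model $G_0$ of $G_\kappa$ over $k_0$ such that $\bar g\in RG_0(k_0)$. If $m=1$, choose them so that $G_0$ is strictly isotropic. Since $k_0$ is separably generated over the prime field, Hensel's lemma lifts its inclusion in $\kappa$ to a map $k_0\to A$. The isomorphism $(G_0)_\kappa\cong G_\kappa$ lifts to $(G_0)_A\cong G_A$ by \cite[XXIV, 1.21]{SGA3}. By (S1) we may replace $(k,G)$ by $(k_0,G_0)$. Now $\bar g\in RG(k)=\cN_m(k)\subset\cN_m(A)$. Dividing $g$ by this element, we may assume that $\bar g=1$.

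It suffices to find a $k$-variety $Y$, a point $y\in Y(k)$ and a section $\varphi\in\cN_m(Y)$ such that $\varphi:Y\to G$ is smooth at $y$ and $\varphi(y)=1$. Indeed, Hensel's lemma then gives $g\in\varphi(Y(A))\subset\cN_m(A)$. Let $\mathfrak g$ be the Lie algebra of $G$. As $G$ is simply connected, $\mathfrak g_{\bar k}$ is spanned by the root vectors $X_\beta$ together with the elements $H_\beta=[X_\beta,X_{-\beta}]$ for the simple roots $\beta$.

\smallskip
\noindent\emph{Case 1: $k$ is infinite.} The group $G$ is unirational \cite[Theorem 18.2]{Bo}, so $RG(k)$ is Zariski dense in $G$. A linear form on $\mathfrak g$ that is invariant under $RG(k)$ is therefore $G$-invariant. It vanishes on the $X_\beta$, which have non-trivial weights, and on all brackets. Hence it is zero. It follows that there are $n_1,\dots,n_r\in RG(k)=\cN_m(k)$ with $\sum_i(1-\Ad n_i)\mathfrak g=\mathfrak g$. Take $Y=G^r$, $y=(1,\dots,1)$ and
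\[
\varphi(g_1,\dots,g_r)=\prod_i g_in_ig_i^{-1}n_i^{-1}.
\]
This is a section of $\cN_m$ because $\cN_m$ is normal. Its differential at $y$ is the surjection $(\xi_i)\mapsto\sum_i(1-\Ad n_i)\xi_i$.

\smallskip
\noindent\emph{Case 2: $k$ is finite.} Then $G$ has a pair of opposite Borel subgroups. Let $U^\pm$ be their unipotent radicals, with Lie algebras $\mathfrak u^\pm$. The quotient of $U^+$ by the non-simple root groups is a product of Weil restrictions of $\mathbb G_a$. By Lang's theorem there is thus $u\in U^+(k)$ whose coordinate $u_\beta$ is non-zero for every simple root $\beta$. For such $\beta$,
\[
\Ad(u)X_{-\beta}\equiv X_{-\beta}+u_\beta H_\beta\pmod{\mathfrak u^+_{\bar k}}.
\]
So $\mathfrak u^++\mathfrak u^-+\Ad(u)\mathfrak u^-=\mathfrak g$, and the product map $\varphi$ on $Y=U^+\times U^-\times uU^-u^{-1}$ is smooth at $(1,1,1)$. It lies in $\cN_1(Y)$ because $Y$ is an affine space.
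\end{proof}

\subsection{The quotient by $\cN_2$}

\begin{theorem}\label{criterion}
Let $G$ act on a smooth variety $X$, and let $X\to Z$ be a $G$-invariant morphism of varieties. Assume the following.
\begin{itemize}
\item[(a)] $Z(T)=Z(\A^1_T)$ for every scheme $T$ smooth over a field extension of $k$.
\item[(b)] The map $G\times X\to X\times_ZX$, $(g,x)\mapsto(gx,x)$, is smooth and surjective.
\item[(c)] If $\cha k>0$, then $Z=\Spec k$, the stabilizers are connected reductive, and $G(E)$ acts transitively on $X(E)$ for every field $E\supset k^{\rm sep}$.
\end{itemize}
Let $\cP$ be the Nisnevich quotient sheaf $\cN_2\backslash X$. Then $\cP$, $\cS^2(X)$, $\cL(X)$ and $\pio(X)$ are the same quotient of $X$ on $Sm/k$. Moreover, $\pio(X)(F)=RG(F)\backslash X(F)$ for every field $F/k$.
\end{theorem}

\begin{proof}
The sheaf $\cP$ is finitary and maps to $Z$. For henselian local $A$ we have $\cP(A)=\cN_2(A)\backslash X(A)$.

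\medskip
\noindent\textbf{Claim 1:} Let $A$ be henselian local with residue field $\kappa$. Then the map $\cP(A)\to Z(A)\times\cP(\kappa)$ is injective.

\begin{proof}[Proof of Claim 1]
Let $x,y\in X(A)$ have the same image in $Z(A)$, and suppose that $\bar y=n_0\bar x$ with $n_0\in\cN_2(\kappa)=RG(\kappa)$. By (b), the $A$-scheme $\{g\mid gx=y\}$ is smooth. So $n_0$ lifts to $n\in G(A)$ with $nx=y$, and $n\in\cN_2(A)$ by Proposition \ref{hensel}.
\end{proof}

\noindent\textbf{Claim 2:} For every field $F/k$ and every $h\in\cP(\A^1_F)$, we have $h(0)=h(1)$.

\begin{proof}[Proof of Claim 2]
Represent $h$ by a ghost curve $(f,f_P)$. Write $f=n_Pf_P$ with $n_P\in\cN_2(K_P)$, taking $n_P=1$ on a dense open set $\Omega$ where $f_P=f$. By (a), the points $f$ and $f_P$ all lie in the fibre $X_z$ over a single point $z\in Z(F)$. Let $x=\bar f_0$ and let $H\subset G_F$ be its stabilizer. By (b), $H$ is smooth and the orbit map $G_F\to X_z$ is an $H$-torsor.

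Pulling this torsor back gives $H$-torsors $\{g\mid gx=f\}$ on $\Omega$ and $\{g\mid gx=f_P\}$ on $\Spec\cO_P$. Over $K_P$, left multiplication by $n_P$ is an isomorphism from the second to the first. Spread these data out to an elementary Nisnevich cover, as in Lemma \ref{ghost}. They glue to an $H$-torsor $\cE$ on $\A^1_F$, whose fibre at $0$ contains the point $g=1$. If $\cha k>0$, then $\cE$ is trivial over $F^{\rm sep}(t)$ by (c). So in every characteristic $\cE$ is trivial, by Lemma \ref{torsors}.

A section of $\cE$ gives $\gamma\in G(\Omega)$ and $\gamma_P\in G(\cO_P)$ with
\[
\gamma x=f,\qquad\gamma_Px=f_P,\qquad\gamma=n_P\gamma_P.
\]
Thus $(\gamma,\gamma_P)$ is a ghost curve for $\cS^2(G)$. By Lemmas \ref{ghost} and \ref{fields},
\[
\bar\gamma_1\bar\gamma_0^{-1}\in\cN_3(F)=\cN_2(F).
\]
This element carries $\bar f_0$ to $\bar f_1$, which proves the claim.
\end{proof}

Let $T\in Sm/k$ and $h\in\cP(\A^1_T)$. The sections $h(0)$ and $h(1)$ have the same image in $Z(T)$ by (a), and they agree over every residue field of $T$ by Claim 2. By Claim 1 they agree on every stalk, so $h(0)=h(1)$. Applying this to the pullback of $h$ along the multiplication $\A^1\times\A^1_T\to\A^1_T$ shows that $h$ is constant. Hence $\cP$ is $\A^1$-invariant on $Sm/k$, and $X\to\cP$ factors through $\cL(X)$. It therefore factors through both $\cS^2(X)$ and $\pio(X)$.

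Conversely, $\cN_2$ has trivial image in $\cS^2(G)$, and also in $\pio(G)=\pio(M)$ by Theorem \ref{groups}(1). By (S3), the maps from $X$ to $\cS^2(X)$ and to $\pio(X)$ factor through $\cP$. So all four quotients coincide. The last assertion follows by applying this over $F$ and using Lemma \ref{fields}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
The image of $G$ in $\mathbf G$ is $G_1=U\cdot[\mathbf G_{\rm aff},\mathbf G_{\rm aff}]$. It is normal, and $\mathbf G/G_1$ is a semi-abelian variety. Write $X_{\bar k}=\mathbf G_{\bar k}/H$. Its quotient by $G_1$ is the semi-abelian variety $\mathbf G_{\bar k}/G_1H$, and Galois descent gives a smooth morphism $X\to Z=G_1\backslash X$ over $k$.

Every map from an affine line to a semi-abelian variety is constant, so (a) holds. The source and target of the map in (b) are smooth over the second factor $X$. On geometric fibres this map is the orbit map $G\to Gx$, which is smooth and surjective in characteristic $0$. So (b) holds, and Theorem \ref{criterion} applies.
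\end{proof}

\begin{remark}
The formula of Theorem \ref{homogeneous} fails in characteristic $p$. For $X=SL_r/(\mathbb Z/p)$ the orbit set is $H^1(F,\mathbb Z/p)$, whereas the torsors $y^p-y=at$ on $\A^1_F$ show that $\cS(X)(F)$ is a point. We do not know whether $\cS^2(X)=\pio(X)$ for all homogeneous spaces in characteristic $p$.
\end{remark}

\section{$\A^1$-connected components of quadric hypersurfaces}

\begin{notation}\label{quadric}
Let $X=\{q+\ell+c=0\}$ be a non-degenerate quadric in a vector space $V$ of dimension $n\geq3$, where $\ell$ is linear and $c\in k$. On $W=V\oplus k$ consider the form
\[
\tilde q(v,s)=q(v)+\ell(v)s+cs^2,
\]
with polar form $b$. We identify $X$ with $\{\tilde q=0,\ s=1\}$. The projective quadric of $\tilde q$ is smooth, since the Cartier divisor $D$ and its complement $X$ are smooth.

Put $\Gamma=\Gamma_q$ and $G=\Spin(q)$. Reflections in vectors of $V$ preserve $s$, so the subgroup $\Gamma\subset\Gamma_{\tilde q}$ acts on $X$ by (Q1).

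Given $e\in X(k)$, let $q'$ be the restriction of $q$ to $T_eX=V\cap e^\perp\cong e^\perp/e$. Then $\tilde q$ is the sum of $q'$ and a hyperbolic plane, so $q'$ is non-degenerate. Its projective quadric is $D'$. Put $\Gamma'=\Gamma_{q'}$ and $G'=\Spin(q')$. Both groups fix $e$.
\end{notation}

The next lemma is a form of Witt's theorem. We give a proof that includes characteristic $2$.

\begin{lemma}\label{witt}
Let $e\in X(k)$. Then $X\cong\Gamma/\Gamma'\cong G/G'$. For every field $F/k$, the group $\Gamma(F)$ acts transitively on $X(F)$. So does $G(F)$ if $q'_F$ is isotropic.
\end{lemma}

\begin{proof}
Let $x,z\in X(F)$ and $v=x-z\in V_F$. Then $q(v)=b(x,v)=-b(x,z)$. If this is non-zero, $\tau_v$ exchanges $x$ and $z$.

Suppose that $F$ is infinite and $x,y\in X(F)$. The variety $X_F$ is rational and lies in no hyperplane of $W_F$. So there is $z\in X(F)$ with $b(x,z)b(y,z)\neq0$, and $(y-z)(x-z)\in\Gamma(F)$ carries $x$ to $y$.

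Taking $F=k(X)$, we see that the equivariant map $\Gamma/\Gamma'\to X$ has a rational section. Both varieties are integral of dimension $n-1$, so the map is birational. By homogeneity it is an isomorphism. Transitivity over finite fields now follows from Lang's theorem, since $\Gamma'$ is connected.

The homomorphism $\sn:\Gamma'\to\Gm$ is surjective with kernel $G'=G\cap\Gamma'$, so $G/G'\cong\Gamma/\Gamma'$. If $q'_F$ is isotropic, then $\Gamma(F)=G(F)\Gamma'(F)$ by (Q3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over $k^{\rm sep}$ the variety $X$ has a point and $q'$ is isotropic. By Lemma \ref{witt} and (Q2), Theorem \ref{criterion} applies to $G$ and $X$ with $Z=\Spec k$. This proves (1). The map in (3) is injective by Claim 1 of that theorem, and surjective because $X$ is smooth.

For (2), suppose first that $q_{k(X)}$ is isotropic. Let $A$ be henselian local with $X(A)\neq\emptyset$. The Lang--Nishimura lemma, applied to a rational map $X\dashrightarrow D$, shows that $q$ is isotropic over the residue field of $A$. By (Q3) and Proposition \ref{hensel}, $\cN_2(A)=\cN_1(A)$. This group acts trivially on $\cS(X)(A)$, so $\cS(X)(A)=\cP(A)$.

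Suppose instead that $q$ is anisotropic over $F=k(X)$. The leading coefficient of a non-constant polynomial map $\A^1_F\to X_F$ would be an isotropic vector of $q_F$. Hence $\cS(X)(F)=X(F)$, and this set is non-empty. The group $RG(F)$ is Zariski dense in $G_F$, so it acts non-trivially on $X(F)$. Thus $\cS(X)(F)\to\pio(X)(F)$ is not injective.

For (4), we may assume that $F=k$. Theorem \ref{criterion}, Lemma \ref{witt} and Theorem \ref{CM} give
\begin{equation}\label{cosets}
\pio(X)(k)=RG(k)\backslash\Gamma(k)/\Gamma'(k)\cong A_0(D,K_1)/\alpha_q(\Gamma'(k)).
\end{equation}
Let $i:D'\to D$ be the inclusion. As $\alpha_{q'}$ is onto, it remains to show that the homomorphism $\delta=\alpha_q|_{\Gamma'}-i_*\alpha_{q'}$ vanishes on $\Gamma'(k)$. Over every field $E/k$, it takes values in $\ker N\cong G(E)/R$, naturally in $E$.

Take $E=k(\Gamma')$ and let $\xi\in\Gamma'(E)$ be the generic point. The extension $E/k$ is purely transcendental, so $G(E)/R=G(k)/R$ by Theorem \ref{groups}(2). In particular, $k$-automorphisms of $E$ act trivially on this group. For $g\in\Gamma'(k)$, the point $g\xi$ is the image of $\xi$ under such an automorphism. Therefore $\delta(g)+\delta(\xi)=\delta(\xi)$, and $\delta(g)=0$.
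\end{proof}

\begin{corollary}\label{sequence}
Let $e\in X(k)$. For every field $F/k$ there is an exact sequence of abelian groups
\[
\Spin(q')(F)/R\to\Spin(q)(F)/R\to\pio(X)(F)\to\Sn(q_F)/\Sn(q'_F)\to1.
\]
\end{corollary}

\begin{proof}
By \eqref{cosets}, the third term is the abelian group $\Gamma(F)/RG(F)\Gamma'(F)$. The spinor norm maps it onto $\Sn(q_F)/\Sn(q'_F)$, and the kernel is the image of $G(F)$. Finally, $G(F)\cap RG(F)\Gamma'(F)=RG(F)G'(F)$.
\end{proof}

\begin{remark}
If $k$ is perfect or $\cha k\neq2$, then Theorem \ref{main}(1) holds for every smooth quadric hypersurface. Indeed, if $D$ is singular, there is a non-zero $v\in V$ with $q(v)=0$ and $b(v,V)=0$. Then $X$ is an affine space if $\ell(v)\neq0$, and is the product of $\A^1$ with a smaller quadric otherwise. For $n\leq2$, a non-degenerate quadric is geometrically $\Gm$ or two points, so it is $\A^1$-invariant. We do not treat quadrics with singular $D$ over imperfect fields of characteristic $2$.
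\end{remark}

\section{Characterization of $\A^1$-connected quadrics}

In characteristic $0$, the following criterion is equivalent to \cite[Theorem 1.2]{BG}. The proof of necessity is the one given there.

\begin{corollary}
Over any field, the quadric $X$ of Notation \ref{quadric} is $\A^1$-connected if and only if it has a rational point $e$ and the form $q'$ is isotropic over $k(D)$.
\end{corollary}

\begin{proof}
Suppose that $X$ is $\A^1$-connected. Then $X(k)\neq\emptyset$. Over $F=k(D)(t)$, Corollary \ref{sequence} gives $\Sn(q'_F)=\Sn(q_F)=F^*$. If $q'$ were anisotropic over $k(D)$, all non-zero values of $q'_F$ would have even degree in $t$, a contradiction.

Conversely, suppose that $q'$ is isotropic over $k(D)$. Let $F/k$ be a field and let $E$ be the residue field of a closed point of $D_F$. Then $q'_E$ is isotropic by the Lang--Nishimura lemma. By (Q3) and Corollary \ref{sequence}, the cokernel in Theorem \ref{main}(4) vanishes over $E$. The push-forwards from the groups $A_0(D_E,K_1)$ generate $A_0(D_F,K_1)$ and commute with $i_*$. So the cokernel vanishes over $F$ as well. By Theorem \ref{main}(3), every stalk of $\pio(X)$ is a point.
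\end{proof}

\begin{examples}
Assume that $\cha k\neq2$.
\begin{enumerate}
\item Let $X=Q^\psi$ with $\psi=\langle1\rangle\perp-\phi$ isotropic, so that $q'=-\phi$. Since $\phi$ represents $1$, we have $\Sn(q'_F)=\langle D(\phi_F)\rangle$. Corollary \ref{sequence} and (Q3) give the formula $F^*/\langle D(\phi_F)\rangle$ of \cite{BG}.

\item Let $X$ be the sphere $x^2+y^2+z^2=1$. Here $\Gamma$ is the unit group of the quaternion algebra $(-1,-1)$, the spinor norm is the reduced norm, and $G$ is rational. So $\pio(X)(F)$ is the group of non-zero sums of four squares in $F$ modulo the non-zero sums of two squares.

\item Let $q$ be an Albert form of a biquaternion algebra $\Lambda$, and let $X=\{q=q(e)\}$ with $q(e)\neq0$. Then $G=SL_1(\Lambda)$ and $G(F)/R=SK_1(\Lambda_F)$, while the group $G'$ of type $B_2$ is rational. Hence
\[
1\to SK_1(\Lambda_F)\to\pio(X)(F)\to\Sn(q_F)/\Sn(q'_F)\to1
\]
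is exact. The first term is non-zero in Platonov's examples; see \cite{Gi}.
\end{enumerate}
\end{examples}

\section{A hypersurface for which the iterations do not stabilize}

We construct a family of curves $C_p$ over a torus with an automorphism $\sigma$. Each curve is $\Gm$ or $\A^1$. We arrange that once $C_p$ has been contracted, one further iteration contracts $C_{\sigma p}$.

\begin{construction}
Let $B=\Gm^2$, with $\sigma(a,b)=(ab,b)$ and $c(a,b)=a-1$. Define affine varieties
\begin{align*}
C&=\{(p,v)\in B\times\A^1\mid1+c(p)v\neq0\},\\
Y&=\{(p,v,w,w',z)\in C\times\A^3\mid vz=w'(1+c(\sigma p)w)-1\}.
\end{align*}
Let $C_p$ be the fibre of $C$ over $p$. The fibre of $Y\to C$ over a point $(p,v)$ is $\A^2$ if $v\neq0$, and is $C_{\sigma p}\times\A^1$ if $v=0$. There are closed immersions $i_0,i_1:C\to Y$ given by
\[
i_0(p,v)=(p,v,0,1,0),\qquad i_1(p,v)=\bigl(\sigma^{-1}p,\,0,\,v,\,(1+c(p)v)^{-1},\,1\bigr).
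\]
Their images are disjoint, since $z=0$ on the first and $z=1$ on the second.

Let $\Lambda_0=\{\varphi\in k[Y]\mid i_0^*\varphi=i_1^*\varphi\}$. It contains the ideal $I$ of $i_0(C)\cup i_1(C)$, and $\Lambda_0/I=k[C]$. Hence $k[Y]=\Lambda_0+\Lambda_0z$, and $\Lambda_0$ is finitely generated by the Artin--Tate lemma. Put $X_0=\Spec\Lambda_0$. The finite map $\nu:Y\to X_0$ is an isomorphism away from $\Spec\Lambda_0/I$, over which it is the fold map $C\sqcup C\to C$. So for a field $F$, the set $X_0(F)$ is obtained from $Y(F)$ by identifying $i_0$ with $i_1$. By the valuative criterion, $Y(\cO)\to X_0(\cO)$ is onto for every discrete valuation ring $\cO$. Put $\iota=\nu i_0=\nu i_1$.

Finally, embed $X_0$ in some $\A^d_k$ with ideal $(g_1,\dots,g_r)$, and let
\[
X=\Bigl\{x\in\A^d_k\Bigm|\prod_j(1+g_j(x))\neq0\Bigr\}.
\]
This is isomorphic to the smooth hypersurface $y\prod_j(1+g_j)=1$ in $\A^{d+1}_k$. The morphism $\mu=(1+g_1,\dots,1+g_r):X\to\Gm^r$ has $\mu^{-1}(1)=X_0$.
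\end{construction}

\begin{lemma}\label{upper}
Let $F/k$ be a field, let $p\in B(F)$, and suppose that $c(\sigma^{-m}p)=0$ with $m\geq1$. Then all points $\iota(p,w)$ with $w\in C_p(F)$ have the same image in $\cS^m(X)(F)$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all fields at once. Put $p'=\sigma^{-1}p$. For $w\in C_p(F)$, define $s_w:C_{p'}\to X_F$ by
\[
s_w(v)=\nu\bigl(p',v,w,(1+c(p)w)^{-1},0\bigr).
\]
Thus $s_0(v)=\iota(p',v)$. The description of the fibres of $Y\to C$ shows that
\[
[s_w(0)]_1=[\iota(p,w)]_1,\qquad[s_w(v)]_1=[s_0(v)]_1\quad\text{for }v\neq0,
\]
where $v$ may be a point of $C_{p'}$ over any extension of $F$. So it suffices to show that $[s_w(0)]_m$ is independent of $w$.

If $m=1$, then $C_{p'}=\A^1_F$ and $[s_w(0)]_1=[s_w(1)]_1=[s_0(1)]_1$.

Let $m>1$. The induction hypothesis for $p'$ gives
\[
[s_w(t)]_{m-1}=[s_0(t)]_{m-1}=[s_0(0)]_{m-1}\quad\text{over }F(t).
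\]
Let $f$ be the constant point $s_0(0)$, let $f_0=s_w(t)\in X(\cO_0)$, and let $f_P=f$ for $P\neq0$. This is a ghost curve for $\cS^{m-1}(X)$. By Lemma \ref{ghost}, $[s_w(0)]_m=[s_0(0)]_m$.
\end{proof}

To show that no contraction happens earlier, we define invariants. For a field $F$, let $\rho:Y(F)\to C(F)$ be given by
\[
\rho(p,v,w,w',z)=
\begin{cases}
(p,v)&\text{if }v\neq0,\\
(\sigma p,w)&\text{if }v=0.
\end{cases}
\]
Let $C^n\subset C$ be the closed subset on which $v\prod_{j=0}^nc(\sigma^{-j}p)=0$. Define
\[
\rho_n:X(F)\to\{*\}\sqcup C(F)\sqcup\Gm^r(F)
\]
as follows. If $x\notin X_0(F)$, put $\rho_n(x)=\mu(x)$. If $x=\nu(y)$, put $\rho_n(x)=*$ when $\rho(y)\in C^n$, and $\rho_n(x)=\rho(y)$ otherwise. This is well defined, because $\rho i_0(p,v)$ and $\rho i_1(p,v)$ both equal $(p,v)$ if $v\neq0$, and both lie in $C^n$ if $v=0$. The maps $\rho_n$ commute with field extensions, and $\rho_{n+1}$ factors through $\rho_n$.

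\begin{lemma}\label{lower}
For every field $F/k$ and every $n\geq0$, the map $\rho_n$ factors through $\cS^n(X)(F)$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$ and all fields. Let $(f,f_P)$ be a ghost curve for $\cS^n(X)$ over $F$, so that $\rho_n(f)=\rho_n(f_P)$ over $K_P$ for all $P$. By Lemma \ref{ghost}, it suffices to prove that $\rho_{n+1}(\bar f_0)=\rho_{n+1}(\bar f_1)$.

We have $\mu(f)=\mu(f_P)$ for all $P$, so $\mu(f)\in\Gm^r(F[t])=\Gm^r(F)$. If $\mu(f)\neq1$, then both values of $\rho_{n+1}$ equal $\mu(f)$. Otherwise each $f_P$ lies in $X_0(\cO_P)$ and lifts to
\[
y_P=(p_P,v_P,w_P,w'_P,z_P)\in Y(\cO_P).
\]
In both cases of the definition of $\rho$, the point $\rho(y_P)\in C(K_P)$ lies in $C(\cO_P)$. Call $P$ \emph{exceptional} if $v_P\neq0$ and $\bar v_P=0$. If $P$ is not exceptional, then $\rho(\bar y_P)$ is the reduction of $\rho(y_P)$. If $P$ is exceptional, then $\rho(y_P)=(p_P,v_P)$ and $\rho(\bar y_P)=(\sigma\bar p_P,\bar w_P)$.

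\smallskip
\noindent\emph{Case 1: $\rho_n(f)=*$.} Then $\rho(y_P)\in C^n$ for all $P$. If $P$ is not exceptional, then $\rho(\bar y_P)\in C^n$ because $C^n$ is closed. If $P$ is exceptional, then $c(\sigma^{-j}p_P)=0$ for some $0\leq j\leq n$, so $\rho(\bar y_P)\in C^{n+1}$. Thus $\rho_{n+1}(\bar f_P)=*$ for all $P$.

\smallskip
\noindent\emph{Case 2: $\rho_n(f)=(p,v)\notin C^n$.} The point $(p,v)\in C(F(t))$ equals $\rho(y_P)\in C(\cO_P)$ for every $P$, so it lies in $C(F[t])$. Hence $p$ and the unit $1+c(p)v$ are constant. As $c(p)\neq0$ and $v\neq0$, it follows that $v\in F^*$. In particular no $P$ is exceptional, and $\rho(\bar y_0)=\rho(\bar y_1)=(p,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $F$ be infinite and $n\geq0$. Choose $b\in F^*$ with $b^j\neq1$ for $1\leq j\leq n+1$. Put $p=(b^{n+1},b)$ and choose $v\neq0$ in $C_p(F)$. We have $c(\sigma^{-j}p)=b^{n+1-j}-1$, which is zero for $j=n+1$ and non-zero for $0\leq j\leq n$.

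By Lemma \ref{upper}, the points $\iota(p,v)$ and $\iota(p,0)$ agree in $\cS^{n+1}(X)(F)$. Their images under $\rho_n$ are $(p,v)$ and $*$, so they are distinct in $\cS^n(X)(F)$ by Lemma \ref{lower}.
\end{proof}

Since $\pio(X)(F)=\cL(X)(F)$, no integer $n_X$ satisfies \eqref{question} for this $X$.

\end{document}
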